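# Multi-bubble blow-up for the rough mass-critical NLS without flatness or decoupling assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su and Zhang constructed solutions of the mass-critical stochastic nonlinear Schrödinger equation that blow up at $K$ points with the pseudo-conformal rate. They required $d\le2$, a noise vanishing to high order at the blow-up points, and either nearly equal frequencies or widely separated points. We remove the conditions on the vanishing of the noise, the frequencies and the points, for $d\le3$ and every Hölder driving path. For Hölder exponent above $1/4$ we prove uniqueness assuming only that the remainder tends to zero in $H^1$, with no rate. The uniqueness result is new even without noise.

## 1. Introduction

Let $d\in\{1,2,3\}$, $r=2+4/d$ and $f(u)=|u|^{r-2}u$. We study
$$i\,dX+(\Delta X+f(X))\,dt=iX\circ dW,\qquad W(t,x)=i\sum_{k=1}^N\phi_k(x)B_k(t).\tag{1.1}$$
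The $\phi_k\in C_b^\infty(\mathbb R^d)$ are real. They satisfy the standing assumption of the local theory: $\langle x\rangle^2\partial^m\phi_k\to0$ at infinity for all $m\ne0$. The path $B$ is in $C^\alpha$, with $0<\alpha\le1/2$.

We call $X$ a *solution* on $I$ if $u=e^{-W}X\in C(I;L^2)\cap L^r_{\rm loc}(I;L^r)$ is a Duhamel solution of
$$i\partial_tu+e^{-W}\Delta(e^Wu)+f(u)=0.$$
For Brownian $B$ and $H^1$ solutions, this is the formulation of [14, 15], where it is shown to give controlled rough path solutions of (1.1).

Let $Q$ be the ground state, $\Delta Q-Q+f(Q)=0$, and let $\Sigma=\{u\in H^1:xu\in L^2\}$. For $p=(\theta,q)$, with $q=(\ell,y,b,\beta)\in\mathbb R\times\mathbb R^d\times\mathbb R\times\mathbb R^d$ and $l=1+\ell>0$, put
$$G_p\varepsilon(z)=l^{-d/2}\exp\Big(i\theta+i\beta\cdot(z-y)+\frac{ib|z-y|^2}{4l}\Big)\,\varepsilon\Big(\frac{z-y}{l}\Big).$$
These unitary operators form a group. Fix distinct points $x_1,\dots,x_K$, frequencies $\omega_j>0$ and phases $\vartheta_j$. Set
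$$S_j[p](t,x)=\frac{e^{-\frac{i|x-x_j|^2}{4(T-t)}+\frac{i}{\omega_j^2(T-t)}+i\vartheta_j}}{(\omega_j(T-t))^{d/2}}\,(G_pQ)\Big(\frac{x-x_j}{\omega_j(T-t)}\Big).$$
Then $S_j=S_j[0]$ is the pseudo-conformal blow-up solution.

### Previous results

For $W=0$, solutions asymptotic to $\sum S_j$ were constructed by Merle [11]. Later results use two hypotheses.

- **(F$_\nu$)** $\partial^m\phi_k(x_j)=0$ for all $j,k$ and all $|m|\le\nu$.
- **(D)** The $\omega_j$ are sufficiently close to each other, or the $x_j$ are sufficiently far apart.

Su and Zhang [15] assume $d\le2$, (D), and (F$_\nu$) with $\nu\ge5$. They construct a solution with
$$\Big\|e^{-W}X-\sum S_j\Big\|_\Sigma\lesssim(T-t)^{(\nu-5)/2+}.$$
For large $\nu$ they prove uniqueness in the class $\|e^{-W}X-\sum S_j\|_{H^1}\lesssim(T-t)^{3+}$. Both hypotheses remain in Röckner–Su–Zhang [13], and flatness is assumed even for $K=1$ [14]; see the survey [4]. Without flatness, log-log blow-up solutions are known [9], as are single pseudo-conformal bubbles for time-independent potentials [1].

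For $W=0$, $d\le2$ and under (D), Cao, Su and Zhang [6] prove uniqueness when $\|X-\sum S_j\|_{H^1}\lesssim(T-t)^{0+}$, and under a time-averaged variant of this rate. They ask whether $o(1)$ suffices. For multi-solitons they obtain uniqueness with $H^1$ rate $s^{-2-}$, or $\Sigma$ rate $s^{-1/2-}$, as $s\to\infty$. Without (D), Côte and Friederich [7] need an $H^1$ rate $s^{-n}$ with $n$ large.

### New results

Neither (D) nor (F$_\nu$) is assumed unless stated.

**Theorem 1 (existence).** There are $t_0,C>0$ and a solution $X\in C([T-t_0,T);\Sigma)$ of (1.1) with the following properties.

(a) There are parameters $p_j(t)=(\theta_j,q_j)$ with $|q_j|\le C(T-t)^\alpha$ such that $R=X-\sum_jS_j[p_j]$ satisfies
$$\|R\|_2+(T-t)\|R\|_\Sigma\le C(T-t)^{1+2\alpha}.$$
In particular $\|X\|_2^2=K\|Q\|_2^2$, $\|\nabla X\|_2\simeq(T-t)^{-1}$, and $|X|^2\rightharpoonup\|Q\|_2^2\sum_j\delta_{x_j}$.

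(b) If $\alpha>1/4$, then $|\theta_j|+\|X-\sum_jS_j\|_2\le C(T-t)^{\min(\alpha,\,4\alpha-1)}$.

(c) If (F$_\nu$) holds with $\nu\ge2$, then
$$\Big\|X-\sum S_j\Big\|_2+(T-t)\Big\|X-\sum S_j\Big\|_\Sigma\le C(T-t)^{\nu-1+\alpha},$$
and the same bound holds for $e^{-W}X$.

The constants $t_0,C$ depend on $T$ and $B$ only through a bound for $\|B\|_{C^\alpha[T-1,T]}$.

For Brownian motion, extended by zero to negative times, the theorem holds almost surely for all $T$ and all parameters simultaneously. For small $T$ the solution exists on $[0,T)$, as in [15]. Part (c) improves the $\Sigma$ rate of [15] from $(\nu-5)/2+$ to $\nu-2+\alpha$.

**Theorem 2 (uniqueness).** Assume $\alpha>1/4$, or (F$_2$). Let $X'=\sum_jS_j[p_j'(t)]+R'(t)$ be a solution, where $p_j'(t)\to0$ and $\|R'(t)\|_2\to0$ as $t\to T$. Suppose that
$$\text{(i)}\ \ \liminf_{t\to T}\frac{\|R'(t)\|_2}{T-t}=0\qquad\text{or}\qquad\text{(ii)}\ \ \lim_{t\to T}\|\nabla R'(t)\|_2=0.$$
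Then $X'$ is the solution of Theorem 1.

The solution of Theorem 1 satisfies both (i) and (ii).

**Corollary 3.** Let $W=0$.

1. Exactly one solution satisfies $\|X-\sum S_j\|_{H^1}\to0$ as $t\to T$.
2. Exactly one solution is at $L^2$ distance $o(1/s)$, as $s\to\infty$, from
$$\sum_j\omega_j^{-d/2}Q\Big(\frac{x-x_js}{\omega_j}\Big)e^{i(x_j\cdot x/2-|x_j|^2s/4+s/\omega_j^2+\vartheta_j)}.$$

Part 1 answers the question of [6]. It follows from Theorems 1(c) and 2(ii). Part 2 follows from Theorems 1(c) and 2(i) by the pseudo-conformal transformation $s=1/(T-t)$, which preserves the $L^2_x$ and $L^r_{t,x}$ norms. We do not claim uniqueness under $L^2$ convergence alone.

### Method

The papers [6, 13, 15] localize the energy functional of Raphaël and Szeftel [12]. The localization error has critical size, and (D) is used to absorb it.

We use instead a quadratic form that is conserved by the linearized flow and equals the squared $L^2$ norm up to a localized correction. The corrections for different bubbles can simply be added. This form is the quasi-particle number of Bogoliubov theory. Its localization property is a variant of a lemma of Buslaev and Perelman [5] (see [8, Lemma B.1]), and our proof of it needs no spectral hypothesis.

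Flatness is removed by a moving frame adapted to the second-order Taylor polynomial of the noise. The compactness scheme is Merle's [11], and the modulation setup follows [12, 15].

## 2. Conventions and cited facts

We write $\langle u,v\rangle=\operatorname{Re}\int u\bar v$. Spans and operators are real-linear.

**Time reversal.** Put
$$\psi(t,x)=\sum_k\phi_k(x)\big(B_k(T)-B_k(T-t)\big),\qquad u(t)=e^{-i\psi(t)}\overline{X(T-t)}.$$
All spatial derivatives of $\psi$ are $O(t^\alpha)$ and are $C^\alpha$ in time. With $A=\nabla\psi$ and $\Delta_A=(\nabla+iA)^2$, the equation becomes
$$\mathcal Du=if(u),\qquad\mathcal D=\partial_t-i\Delta_A.\tag{2.1}$$
From now on the singular time is $t=0$, and $0<t\le t_0$ with $t_0$ small. Implicit constants do not depend on $t_0$. The symbol $O(t^\infty)$ means $O(t^n)$ for every $n$. A function is $O_z(\epsilon)$ if it and each of its $z$-derivatives are bounded by $\epsilon$ times a fixed polynomial in $|z|$.

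**Cauchy theory** [2, 3, 17]. On intervals $J\subset[0,t_0]$,
$$\|v\|_{L^r(J\times\mathbb R^d)}\lesssim\|v\|_{L^\infty(J;L^2)}+\|\mathcal Dv\|_{L^1L^2+L^{r'}_{t,x}},\tag{2.2}$$
and $\frac12\frac d{dt}\|v\|_2^2=\langle v,\mathcal Dv\rangle$. The constant in (2.2) is uniform, since $\Delta_A-\Delta$ is small in the local smoothing spaces of the free equation.

Solutions of (2.1) are determined by their value at one time. The equation is locally well-posed in $H^1$ and preserves $\Sigma$, and a solution continues while its $H^1$ norm is bounded. For $H^1$ solutions, the energy $E(u)=\frac12\|\nabla u\|_2^2-\frac1r\|u\|_r^r$ satisfies $\frac d{dt}E(u)=\langle E'(u),i(\Delta_A-\Delta)u\rangle$, with the right side integrated by parts (see also [14]).

**The linearized operator** [16, 10]. Let $L=1-\Delta-f'(Q)$ and $\Lambda=\frac d2+z\cdot\nabla$. There is a real radial Schwartz function $\rho$ such that
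$$\begin{gathered}L(iQ)=0,\qquad L\nabla Q=0,\qquad L\Lambda Q=-2Q,\\ L(izQ)=-2i\nabla Q,\qquad L(i|z|^2Q)=-4i\Lambda Q,\qquad L\rho=-|z|^2Q.\end{gathered}\tag{2.3}$$
Put
$$\mathcal T=\operatorname{span}\{iQ,\Lambda Q,\nabla Q,i|z|^2Q,izQ\},\qquad\mathcal Z=\mathcal T\oplus\mathbb R\rho,$$
$$\mathcal O=\{zQ,\ |z|^2Q,\ i\nabla Q,\ i\Lambda Q,\ i\rho\}.$$
Then $i\mathcal Z=\operatorname{span}(\mathcal O\cup\{Q\})$. Weinstein's coercivity theorem states that
$$\langle L\varepsilon,\varepsilon\rangle\gtrsim\|\varepsilon\|_{H^1}^2\qquad\text{for }\varepsilon\perp i\mathcal Z.\tag{2.4}$$
We have $\langle\Lambda Q,Q\rangle=0$ and $\langle\Lambda Q,|z|^2Q\rangle=2\langle\rho,Q\rangle=-\|zQ\|_2^2$. Hence the pairings of $\mathcal Z$ with $i\mathcal Z$, and of $\mathcal T$ with $\operatorname{span}\mathcal O$, are nondegenerate.

**Norms.** At time $t$ define
$$\|v\|_\bullet=\|v\|_2+t^{2/r}\|v\|_r,\qquad\|h\|_*=\inf_{h=h_1+h_2}\big(t^2\|h_1\|_2+t^{2/r'}\|h_2\|_{r'}\big).$$
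Then $t^2|\langle v,h\rangle|\le\|v\|_\bullet\|h\|_*$.

Set $g(U,w)=f(U+w)-f(U)$ and $g_2(U,w)=g(U,w)-f'(U)w$. Since $r\ge10/3$,
$$|f'(a+b)-f'(a)|\lesssim|a|^{r-3}|b|+|b|^{r-2},\qquad\big\||v_1|^{r-3}v_2v_3\big\|_*\le\|v_1\|_\bullet^{r-3}\|v_2\|_\bullet\|v_3\|_\bullet.\tag{2.5}$$

For a function $a$ on an interval $I$, let $J_t=I\cap[t-t^2,t]$ and
$$[a]_s(t)=\Big(t^{-2}\int_{J_t}|a|^s\Big)^{1/s}.$$
This is nondecreasing in $s$. Estimate (2.2) gives
$$[\|v\|_\bullet]_r\lesssim\sup_{J_t}\|v\|_2+[\|\mathcal Dv\|_*]_{r'}.\tag{2.6}$$
Each step $t\mapsto t-t^2$ increases $1/t$ by between $1$ and $2$. So for $k>1$,
$$[a]_1\le t^k\quad\Longrightarrow\quad\int_{I\cap(0,t]}|a(s)|\,\frac{ds}{s^2}\lesssim t^{k-1}.\tag{2.7}$$
If $I$ starts at $t_1>0$, an additional constant $c$ in the hypothesis adds $O(c/t_1)$ to the conclusion.

## 3. A conserved form at the level of $L^2$

**Lemma 4.** There is a bounded symmetric operator $\mathcal N=1+\mathcal K$ on $L^2$ such that:

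1. $\|\langle z\rangle^n\mathcal K\varepsilon\|_{H^1}\le C_n\|\langle z\rangle^{-n}\varepsilon\|_2$ for every $n$;
2. $\langle\mathcal N\varepsilon,iL\varepsilon\rangle=0$ for $\varepsilon\in H^2$;
3. $\mathcal N=0$ on $\mathcal T$;
4. $\|\varepsilon\|_2^2\lesssim\langle\mathcal N\varepsilon,\varepsilon\rangle+\sum_{Z\in\mathcal O}\langle\varepsilon,Z\rangle^2$.

*Proof.* Let $P$ be the projection onto $(i\mathcal Z)^\perp$ along $\mathcal Z$, and let $\Pi=1-P$. Then $Pi=iP^*$, and $P$ commutes with $iL$ by (2.3). Define
$$\tilde L=P^*LP+\Pi^*\Pi=1-\Delta-V.$$
Here $V$ is $f'(Q)$ plus a finite-rank operator with Schwartz kernel. By (2.4), $\langle\tilde Lv,v\rangle\gtrsim\|v\|_{H^1}^2$ for all $v\in H^1$. Also $i\tilde LP=PiL$.

Multiplication by $i$ is skew. By the Lax–Milgram lemma, $R_s=(\tilde L+is)^{-1}$ is therefore bounded from $L^2$ to $H^1$, uniformly in $s\in\mathbb R$. Moreover $R_s^*=R_{-s}$. With $R_s^0=(1-\Delta+is)^{-1}$,
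$$R_s-R_s^0=R_s^0(V+VR_sV)R_s^0.$$
The middle factor maps $\langle z\rangle^nL^2$ to $\langle z\rangle^{-n}L^2$, uniformly in $s$. On polynomially weighted $L^2$ spaces, differentiating the symbol gives $\|R_s^0\|\lesssim\langle s\rangle^{-1}$ and $\|\nabla R_s^0\|\lesssim\langle s\rangle^{-1/2}$. Since $\langle s\rangle^{-3/2}$ is integrable,
$$\mathcal K_0=\frac1\pi\int_{\mathbb R}(R_s-R_s^0)\,ds$$
converges, is symmetric, and has property 1. By Plancherel's theorem,
$$\mathcal B(v,v'):=\frac1{2\pi}\int_{\mathbb R}\langle(R_s+R_{-s})v,v'\rangle\,ds=\langle(1+\mathcal K_0)v,v'\rangle.$$

From $R_s^0=R_s-R_s^0VR_s$ we obtain
$$\langle R_sv,v\rangle=\langle\tilde LR_sv,R_sv\rangle\gtrsim\|R_sv\|_{H^1}^2\gtrsim\|R_s^0v\|_{H^1}^2=\langle R_s^0v,v\rangle.$$
Integrating in $s$ gives $\mathcal B(v,v)\gtrsim\|v\|_2^2$.

For $v\in H^2$ we have $R_s\tilde Lv=v-sR_s(iv)$. So $\langle iv,R_s\tilde Lv\rangle=-s\langle iv,R_s(iv)\rangle$, which is odd in $s$. Hence $\mathcal B(iv,\tilde Lv)=0$.

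Define $\mathcal N$ by
$$\langle\mathcal N\varepsilon,\varepsilon'\rangle=\mathcal B(iP\varepsilon,iP\varepsilon')+\langle\varepsilon,Q\rangle\langle\varepsilon',Q\rangle.$$
Property 1 holds because $\Pi$ has finite rank and Schwartz kernel. Property 2 follows from $iP\,iL\varepsilon=-\tilde LP\varepsilon$ and $\langle iL\varepsilon,Q\rangle=0$. Property 3 follows from $P\mathcal T=0$ and $\mathcal T\perp Q$. Property 4 holds because $\Pi\varepsilon$ is determined by the products of $\varepsilon$ with $\mathcal O\cup\{Q\}$. ∎

## 4. Frames and modulation

Put $\sigma=1+2\alpha$. If (F$_\nu$) holds with $\nu\ge2$, put instead $\sigma=\nu+\alpha$. In both cases $\sigma>1$, and we set
$$\gamma=\min(\sigma,\,2\sigma-2)>0.$$

### 4.1. A frame adapted to the noise

Let $\Gamma\varepsilon(x)=\lambda^{-d/2}e^{i\varphi(t,x)}\varepsilon(z)$, where $z=(x-a(t))/\lambda(t)$ and $\varphi$ is real. The chain rule gives
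$$\lambda^2\Gamma^{-1}(i\partial_t+\Delta_A)\Gamma=i\lambda^2\partial_t+\Delta-1+\mathcal E,\qquad\mathcal E=2i\mathsf e\cdot\nabla+i\operatorname{div}\mathsf e+\mathsf v,\tag{4.1}$$
where
$$\mathsf e=\lambda(\Xi-\Xi_0),\quad\mathsf v=1-\lambda^2(\partial_t\varphi+|\Xi|^2),\quad\Xi=\nabla_x(\varphi+\psi),\quad\Xi_0=\tfrac12(\dot a+\dot\lambda z).$$

Fix $j$. Write $\nabla^2\psi(t,x_j)=\kappa(t)\,\mathrm{Id}+H(t)$ with $H$ traceless, and let $\bar H(t)=t^{-2}\int_{t-t^2}^tH$. Hölder continuity gives
$$|\kappa|+|\bar H|\lesssim t^\alpha,\qquad|H-\bar H|+t^2|\partial_t\bar H|\lesssim t^{2\alpha}.$$
With $\xi=x-a$, define $\Gamma_j$ (and $\lambda_j=\lambda$) by
$$\dot a=2\nabla\psi(t,a),\quad a(0)=x_j,\qquad k=e^{2\int_0^t\kappa},\qquad\tau=\int_0^tk^{-2},$$
$$\lambda=\omega_jk\tau,\qquad c=\frac1{k^2\tau},\qquad\varphi=-\vartheta_j-\frac1{\omega_j^2\tau}+\frac c4|\xi|^2-\frac12\bar H\xi\cdot\xi.$$

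**Lemma 5.** For this frame, $\mathsf e$ and $\mathsf v$ are $O_z(t^{1+\sigma})$, and
$$|\langle\mathcal E_jQ,\nabla Q\rangle|+|\langle\mathcal E_jQ,\Lambda Q\rangle|\lesssim t^{2+\sigma}.\tag{4.2}$$

*Proof.* We have $\dot\lambda/\lambda=c+2\kappa$, $\dot c=-c^2-4\kappa c$ and $\partial_t(-\omega_j^{-2}\tau^{-1})=\lambda^{-2}$. Also $|a-x_j|\lesssim t^{1+\alpha}$. Thus $\Xi_0=\frac12\dot a+(\frac c2+\kappa)\xi=O_z(1)$, and
$$\mathsf e=\lambda\big(\nabla\psi(t,a+\xi)-\nabla\psi(t,a)-\kappa\xi-\bar H\xi\big)=\lambda^2(H-\bar H)z+O_z(t^{3+\alpha})=O_z(t^{2+2\alpha}).$$
Next,
$$\partial_t\varphi+|\Xi_0|^2=\lambda^{-2}+|\tfrac12\dot a+\kappa\xi|^2-\tfrac12(\partial_t\bar H)\xi\cdot\xi+\bar H\xi\cdot\dot a.$$
Since $\lambda^2|\Xi|^2=\lambda^2|\Xi_0|^2+2\lambda\Xi_0\cdot\mathsf e+|\mathsf e|^2$, it follows that
$$\mathsf v=\tfrac12\lambda^4(\partial_t\bar H)z\cdot z-\tfrac14\lambda^2|\dot a|^2+O_z(t^{3+2\alpha}).$$

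The first two terms are $O_z(t^{2+2\alpha})$. They contribute nothing to (4.2), by parity, tracelessness and $\langle Q,\Lambda Q\rangle=0$. The terms of $\mathcal E_jQ$ containing $\mathsf e$ are imaginary and contribute nothing either.

Under (F$_\nu$) we have $a=x_j$, $\kappa=0$ and $H=0$. Then $\mathsf e=\lambda\nabla\psi(t,x_j+\lambda z)=O_z(t^{1+\nu+\alpha})$, and $\mathsf v=-2\lambda\Xi_0\cdot\mathsf e-|\mathsf e|^2=O_z(t^{2+\nu+\alpha})$. ∎

Let $\Gamma_j^0$ be the frame for $\psi=0$. Up to the signs of $\theta,b,\beta$, the function $\Gamma_j^0G_pQ$ is $\overline{S_j[p](T-t)}$. We have $k=1+O(t^{1+\alpha})$, and both $1/\tau$ and $c$ equal $1/t+O(t^\alpha)$. Expanding $\psi$ to first order at $a$ therefore gives
$$e^{i\psi}\Gamma_j=\Gamma_j^0G_{p_j^0}e^{i\chi_j},\qquad|p_j^0|\lesssim t^\alpha,\qquad\chi_j=O_z(t^{2+\alpha})\ \text{real}.\tag{4.3}$$

### 4.2. Modulation

Fix $n_0\ge2\sigma+10$ and put $\|\varepsilon\|_{\rm loc}=\|\langle z\rangle^{-n_0}\varepsilon\|_2$. If $\|v-e^{i\theta_0}Q\|_{\rm loc}$ is small, the implicit function theorem gives a unique $p(v)$ near $(\theta_0,0)$ with $G_{p(v)}^{-1}v-Q\perp\mathcal O$. The map $p(\cdot)$ is smooth and Lipschitz for $\|\cdot\|_{\rm loc}$, and $p(G_{p'}Q)=p'$.

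For a solution $u$ of (2.1), set $p_j=p(\Gamma_j^{-1}u)$, with the phase lifted continuously. Define
$$\Omega_j=\Gamma_jG_{p_j},\qquad\mu_j=l_j\lambda_j\simeq t,\qquad U_j=\Omega_jQ,\qquad U=\sum_jU_j,\qquad w=u-U,$$
$$\varepsilon_j=\Omega_j^{-1}u-Q,\qquad m_j=\langle\varepsilon_j,Q\rangle,\qquad n=\|w\|_\bullet,\qquad n_j=\|\langle z\rangle^{-n_0}\varepsilon_j\|_{L^2\cap L^r}.$$
We say that $u$ is *modulated* on $I$ if these objects are defined there and $\sum|q_j|+\|w\|_2\le c_0$, where $c_0$ is a small fixed constant. The $p_j$ are then locally absolutely continuous.

In frame $j$, the other bubbles are located at $|z|\gtrsim1/t$. Hence
$$\|\varepsilon_j\|_{\rm loc}\lesssim\|w\|_2+t^{1+\sigma},\qquad n_j\lesssim n+t^{1+\sigma},\qquad m_j=\langle w,U_j\rangle+O(t^\infty).$$

Applying the chain rule once more gives
$$\mu_j^2\Omega_j^{-1}\mathcal D\Omega_j=\mu_j^2\partial_t-i(\Delta-1+\mathcal G_j),\qquad\mathcal G_j=\mathcal M_j+\mathcal E_j^{q_j}.\tag{4.4}$$
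Here $\mathcal E^q=l^2G_p^{-1}\mathcal EG_p$. Its coefficients and their $q$-derivatives are $O_z(t^{1+\sigma})$. Dropping $j$ and writing $'=\lambda^2\partial_t$,
$$\mathcal M=-M_0-iM_1\Lambda-iM_2\cdot\nabla-M_3\cdot z-\tfrac14M_4|z|^2,$$
where
$$\begin{gathered}M_1=l(\ell'-b),\qquad M_2=l(y'-2\beta),\qquad M_3=l^3\beta'-\tfrac12lbM_2,\\ M_4=l^3b'-lbM_1,\qquad M_0=l^2(\theta'+1-|\beta|^2)-1-l\beta\cdot M_2.\end{gathered}\tag{4.5}$$
The operator $\mathcal G$ is complex-linear and Hermitian, and $i\mathcal MQ\in\mathcal T$. We write $|M|$ for the sum of the moduli of all these coefficients over all bubbles.

Each $\varepsilon=\varepsilon_j$ solves exactly
$$\mu^2\partial_t\varepsilon=-iL\varepsilon+i\mathcal G(Q+\varepsilon)+ig_2(Q,\varepsilon).\tag{4.6}$$
Differentiating $\langle\varepsilon,Z\rangle=0$ for $Z\in\mathcal O$ and using (2.3), we find
$$\langle i\mathcal G(Q+\varepsilon)+ig_2(Q,\varepsilon),Z\rangle=\begin{cases}-2m,&Z=i\Lambda Q,\\0,&\text{otherwise}.\end{cases}\tag{4.7}$$
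This is a uniformly invertible linear system for $M_0,\dots,M_4$. Thus
$$|M|\lesssim t^{1+\sigma}+\sum_j\big(|m_j|+n_j^2+n_j^{r-1}\big).\tag{4.8}$$
For $Z=i\nabla Q$ and $Z=i\Lambda Q$, the product $\langle i\mathcal MQ,Z\rangle$ is a nonzero multiple of $M_3$ and $M_4$ respectively. So (4.2) gives, for bubble $j$,
$$|M_3|+|M_4|\lesssim|m_j|+n_j^2+n_j^{r-1}+t^{1+\sigma}(t+|q_j|)+(|M|+t^{1+\sigma})\|\varepsilon_j\|_{\rm loc}.\tag{4.9}$$

Finally, put $F_j=\mu_j^{-2}\Omega_j(i\mathcal G_jQ)$. Then $\mathcal DU_j=if(U_j)-F_j$, and
$$\mathcal Dw=ig(U,w)+F,\qquad F=\sum_jF_j+i\Big(f(U)-\sum_jf(U_j)\Big).\tag{4.10}$$
The last bracket is $O(t^\infty)$ in $H^1$, and its $p$-derivatives are $O(t^\infty)$ in $L^2$. Likewise $f'(U)-\sum f'(U_j)=O(t^\infty)$ in $L^\infty$.

By (4.8), $\|\mathcal Dw\|_*\lesssim\|w\|_2+t^{1+\sigma}+n^2+n^{r-1}$. Apply (2.6), with a continuity argument in the endpoint of the time integral. Since $c_0$ is small, we obtain
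$$[n]_r+[M]_{r'}\lesssim\sup_{J_t}\|w\|_2+t^{1+\sigma}.\tag{4.11}$$

## 5. A priori estimates

Throughout this section $u$ is modulated on $I$.

Suppose $\varepsilon\in C_tL^2$ solves $\mu^2\partial_t\varepsilon=-iL\varepsilon+i\mathcal G\varepsilon+h$, with $h\in L^1_{\rm loc}(L^2+L^{r'})$. Lemma 4(2) gives
$$\tfrac12\mu^2\tfrac d{dt}\langle\mathcal K\varepsilon,\varepsilon\rangle=-\langle if'(Q)\varepsilon,\varepsilon\rangle+\langle\mathcal K\varepsilon,i\mathcal G\varepsilon+h\rangle.\tag{5.1}$$
Here $\mathcal G$ is moved onto $\mathcal K\varepsilon$, so that by Lemma 4(1)
$$|\langle\mathcal K\varepsilon,i\mathcal G\varepsilon'\rangle|\lesssim(|M|+t^{1+\sigma})\|\varepsilon\|_{\rm loc}\|\varepsilon'\|_{\rm loc}.\tag{5.2}$$
To justify (5.1), mollify the equation in $z$ and pass to the limit using Lemma 4(1).

Define
$$\mathbf N=1+\sum_j\Omega_j\mathcal K\Omega_j^{-1},\qquad\mathcal I(v)=\langle\mathbf Nv,v\rangle.$$
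By Sobolev embedding, $\|\mathbf Nv\|_\bullet\lesssim\|v\|_\bullet$.

**Lemma 6.** For $v\in L^2$,
$$\|v\|_2^2\lesssim\mathcal I(v)+\sum_j\sum_{Z\in\mathcal O}\langle\Omega_j^{-1}v,Z\rangle^2.\tag{5.3}$$
If $\mathcal Dv=if'(U)v+h$, with $h$ locally in $L^1L^2+L^{r'}_{t,x}$, then
$$\tfrac12\tfrac d{dt}\mathcal I(v)=\langle\mathbf Nv,h\rangle+O\big(t^{-2}(|M|+t^{1+\sigma})\|v\|_2^2\big).\tag{5.4}$$

*Proof.* Let $v_j$ be the restriction of $v$ to the set of points closer to $x_j$ than to any other $x_k$. Then $\|\Omega_j^{-1}(v-v_j)\|_{\rm loc}\lesssim t\|v\|_2$. Hence
$$\mathcal I(v)=\sum_j\langle\mathcal N\Omega_j^{-1}v_j,\Omega_j^{-1}v_j\rangle+O(t\|v\|_2^2),$$
and Lemma 4(4) gives (5.3).

For (5.4), first note that
$$\tfrac12\tfrac d{dt}\|v\|_2^2=\sum_j\mu_j^{-2}\langle if'(Q)\Omega_j^{-1}v,\Omega_j^{-1}v\rangle+\langle v,h\rangle+O(t^\infty)\|v\|_2^2.$$
Now add (5.1) for each $\Omega_j^{-1}v$, divided by $\mu_j^2$. The displayed sum cancels exactly. The potentials $f'(U_k)$ with $k\ne j$ contribute $O(t^\infty)\|v\|_2^2$ by Lemma 4(1). The remaining error is bounded by (5.2). ∎

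**Proposition 7 (stability).** There are $c_1,C>0$ such that, if $I=[t_1,t_2]$ and $\|w(t_1)\|_2\le c_1t_1$, then
$$\|w(t)\|_2\le C(\|w(t_1)\|_2+t^\sigma)\qquad\text{on }I.$$

*Proof.* Apply (5.4) with $v=w$ and $h=ig_2(U,w)+F$. By Lemma 4(3), $\mathcal N(i\mathcal M_jQ)=0$. Hence $\|\mathbf NF\|_2\lesssim t^{\sigma-1}(1+|M|)$. With (2.5) this gives
$$t^2|\tfrac d{dt}\mathcal I(w)|\lesssim n^3+n^r+|M|\|w\|_2^2+t^{1+\sigma}(1+|M|)\|w\|_2.$$

Let $Y(t)=\|w(t_1)\|_2+t^\sigma$, and assume $\|w\|_2\le C_*Y$ up to time $t$. By (4.11), the average $[\,\cdot\,]_1$ of the right side is $\lesssim C_*^3Y^3+C_*t^{1+\sigma}Y$. Also $\langle\Omega_j^{-1}w,Z\rangle=O(t^\infty)$ for $Z\in\mathcal O$. So (2.7) and (5.3) give
$$\|w(t)\|_2^2\lesssim\big(1+C_*+C_*^3(c_1+t_0^{\sigma-1})\big)Y(t)^2.$$
Choose $C_*$ large, and then $c_1$ and $t_0$ small. This closes the bootstrap. ∎

The same operator $\mathcal K$ gives an almost conserved mass for each bubble. Put
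$$\mathfrak m_j=m_j-\tfrac12\langle\mathcal K\varepsilon_j,\varepsilon_j\rangle,\qquad g_3(\varepsilon)=\operatorname{Re}\big(ig_2(Q,\varepsilon)\bar\varepsilon\big).$$

**Lemma 8.** Dropping $j$, we have
$$\mu^2\dot{\mathfrak m}=-\langle\mathcal N\varepsilon,i\mathcal E^qQ\rangle-\int g_3(\varepsilon)\,dz-\langle\mathcal K\varepsilon,i\mathcal G\varepsilon+ig_2(Q,\varepsilon)\rangle,\tag{5.5}$$
and pointwise
$$|\partial_\varepsilon g_3|\lesssim Q^{1/3}(|\varepsilon|^2+|\varepsilon|^{r-1}).\tag{5.6}$$
Consequently
$$t^2|\dot{\mathfrak m}_j|\lesssim t^{1+\sigma}\|\varepsilon_j\|_{\rm loc}+|M|\|\varepsilon_j\|_{\rm loc}^2+n_j^3+n_j^r.\tag{5.7}$$

*Proof.* Equation (4.6) gives $\mu^2\dot m=-\langle\varepsilon,i\mathcal GQ\rangle+\langle ig_2,Q\rangle$. Expanding $\operatorname{Re}\big(if(Q+\varepsilon)\overline{(Q+\varepsilon)}\big)=0$ gives the pointwise identity
$$g_3=-\operatorname{Re}(ig_2)\,Q-\operatorname{Re}\big(i(f'(Q)\varepsilon)\bar\varepsilon\big).$$
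Subtract (5.1) from the equation for $m$, and use this identity together with $\mathcal N(i\mathcal MQ)=0$. This gives (5.5).

For $|\varepsilon|\le Q$, the definition of $g_3$ gives $|\partial_\varepsilon g_3|\lesssim Q^{r-3}|\varepsilon|^2$. For $|\varepsilon|\ge Q$, the pointwise identity gives $|\partial_\varepsilon g_3|\lesssim Q|\varepsilon|^{r-2}\le Q^{1/3}|\varepsilon|^{r-4/3}$. Since $r\ge10/3$, (5.6) follows. Estimate (5.7) then follows from (5.2) and Lemma 4(1). ∎

**Proposition 9 (parameters).** Assume $\|w\|_2\lesssim t^\sigma$ on $I$. Assume also that either $I=(0,t_2]$ and $p_j\to0$ as $t\to0$, or $I=[t_1,t_2]$ and
$$\sum_j|p_j(t_1)|+\|w(t_1)\|_\Sigma\le t_1^{2\sigma}.\tag{5.8}$$
Then
$$|m_j|\lesssim t^{2\sigma},\qquad[M]_1\lesssim t^{1+\sigma},\qquad|b_j|+|\beta_j|\lesssim t^{\gamma+1},\qquad|q_j|\lesssim t^\gamma.$$
If $\sigma>3/2$, then also $|\theta_j|\lesssim t^{\gamma-1}$.

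*Proof.* By (4.11) and (5.7), $[t^2\dot{\mathfrak m}_j]_1\lesssim t^{2\sigma+1}$. So $|m_j|\lesssim t^{2\sigma}$ by (2.7), and (4.8) gives $[M]_1\lesssim t^{1+\sigma}$.

Let $q^*(t)=\sup_{s\le t}|q_j(s)|$. By (4.5) and (4.9),
$$[t^2(|\dot b_j|+|\dot\beta_j|)]_1\lesssim t^{\gamma+2}+t^{1+\sigma}q^*.$$
Hence $|b_j|+|\beta_j|\lesssim t^{\gamma+1}+t^\sigma q^*$.

Next, $t^2(|\dot\ell_j|+|\dot y_j|)\lesssim|b_j|+|\beta_j|+|M|$. Integrating gives $q^*\lesssim t^\gamma+t^{\sigma-1}q^*$, and the last term is absorbed. Finally $t^2|\dot\theta_j|\lesssim|q_j|+|M|$, and (2.7) applies when $\gamma>1$, that is, when $\sigma>3/2$. ∎

**Proposition 10 (regularity).** Assume $u\in C([t_1,t_2];\Sigma)$ and (5.8). Then $\|w\|_\Sigma\lesssim t^{\sigma-1}$.

*Proof.* Propositions 7 and 9 apply. Assume $\|\nabla w\|_2\le C_1t^{\sigma-1}$ up to time $t$, where $C_1\ge1$ and $t_0$ is small depending on $C_1$. Write $g=g(U,w)$ and $g_2=g_2(U,w)$. The Gagliardo–Nirenberg inequality and (4.8) give
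$$n\lesssim C_1^{2/r}t^\sigma,\qquad|M|\lesssim t^{1+\sigma},\qquad\|F\|_2+t\|\nabla F\|_2\lesssim t^{\sigma-1},$$
$$\|g\|_2\lesssim t^{-2}\|w\|_2+\|w\|_2^{r-3}\|\nabla w\|_2^2\lesssim t^{\sigma-2}.$$

Define
$$\mathcal H=E(U+w)-E(U)-\langle E'(U),w\rangle-\sum_j\mu_j^{-2}\langle w,U_j\rangle.$$
Then $\mathcal H=\frac12\|\nabla w\|_2^2+O(t^{2\sigma-2})$. Apart from $E(u)$, its terms are affine in $u$. So $\mathcal H$ can be differentiated using the energy identity of Section 2.

From (4.10), $f'(U_j)(iU_j)=if(U_j)$ and $\langle F_j,U_j\rangle=0$, we get
$$\tfrac d{dt}\langle w,U_j\rangle=-\langle g_2,iU_j\rangle+O(t^{2\sigma-1}).$$
Also $|\partial_t\mu_j^{-2}|\lesssim t^{-3}$ by (4.5). Therefore
$$\dot{\mathcal H}=-\langle\Delta w+g,\ i(\Delta_A-\Delta)w+F\rangle-\sum_j\langle g_2,\ \partial_tU_j-i\mu_j^{-2}U_j\rangle+O(t^{2\sigma-3}).$$
After integration by parts, the first term is bounded by a constant times
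$$\|w\|_{H^1}^2+\|\nabla w\|_2\|\nabla F\|_2+\|g\|_2(\|w\|_{H^1}+\|F\|_2)\lesssim C_1t^{2\sigma-3}.$$

The phase of $e^{i\psi}U_j$ has gradient $O_z(t)$ in the rescaled variable. Since $\partial_tU_j=i(\Delta_AU_j+f(U_j))-F_j$, the equation for $Q$ gives $\|\partial_tU_j-i\mu_j^{-2}U_j\|_\bullet\lesssim t^{-1}$. So the second term is $O(t^{-3}n^2)$.

As $4/r\le6/5$, we obtain $|\dot{\mathcal H}|\lesssim C_1^{6/5}t^{2\sigma-3}$. Hence $\|\nabla w\|_2^2\lesssim C_1^{6/5}t^{2\sigma-2}$, which closes the bootstrap for large $C_1$.

Finally let $\varpi=(|x|-1-\max_j|x_j|)_+$. The local mass identity gives
$$\tfrac d{dt}\|\varpi u\|_2\le2\|(\nabla+iA)u\|_{L^2(\operatorname{supp}\varpi)}\lesssim t^{\sigma-1}.$$
Hence $\|xw\|_2\lesssim t^\sigma$. ∎

## 6. Proof of Theorem 1

Let $t_k\downarrow0$, and let $u_k$ be the $H^1$ solution of (2.1) with $u_k(t_k)=\sum_j\Gamma_j(t_k)Q$. For large $k$, condition (5.8) holds at $t_k$.

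As long as $u_k$ exists and is modulated, Propositions 7, 9 and 10 give
$$\|w\|_2+t\|w\|_\Sigma\lesssim t^\sigma,\qquad|q_j|\lesssim t^\gamma,\qquad|\theta_j|\lesssim t^{\gamma-1}\ \text{ if }\sigma>3/2.\tag{6.1}$$
For small $t_0$, these bounds exclude both blow-up and loss of modulation. So they hold on $[t_k,t_0]$.

On compact subintervals of $(0,t_0]$, $u_k$ is bounded in $\Sigma$ and $\partial_tu_k$ is bounded in $H^{-1}$. The embedding $\Sigma\subset L^2\cap L^r$ is compact. So a subsequence converges in $C_{\rm loc}((0,t_0];L^2\cap L^r)$ to a solution $u$, which is continuous in $\Sigma$ by the local theory. The parameters converge (the phases modulo $2\pi$), and (6.1) passes to the limit.

By (4.3), $e^{i\psi}U_j$ differs from $\Gamma_j^0G_{p_j^0}G_{p_j}Q$ by $O(t^{2+\alpha})$ in the norm $\|\cdot\|_2+t\|\cdot\|_\Sigma$. Since $\gamma\ge4\alpha$, undoing the time reversal proves (a) and (b).

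Under (F$_\nu$) we have $\Gamma_j=\Gamma_j^0$ and $\gamma=\sigma=\nu+\alpha$. So $u-\sum\Gamma_j^0Q=O(t^{\sigma-1})$ in the same norm. Multiplication by $e^{i\sum c_k\phi_k}$, with bounded real $c_k$, changes $\Gamma_j^0Q$ by $O(t^{\nu+1})$ in that norm. This proves (c). ∎

## 7. Proof of Theorem 2

Here $\sigma>3/2$. Let $u$ correspond to $X'$. By (4.3),
$$u=\sum_j\Gamma_jG_{p_j^\circ}Q+R,\qquad p_j^\circ\to0,\qquad\|R\|_2\to0,$$
and $R$ satisfies the time-reversed form of (i) or (ii). So $u$ is modulated near $t=0$, and $p_j\to0$.

### 7.1. Condition (ii) implies condition (i)

Integration by parts against $\arctan z_1$ gives
$$\|\langle z\rangle^{-1}v\|_2^2\le\pi\|v\|_2\,\|\nabla|v|\|_2.$$
Put
$$\varsigma(t)=(t\|R\|_2\|\nabla R\|_2)^{1/2}+t\|\nabla R\|_2+t^\sigma.$$
Together with Sobolev embedding, the inequality gives $\|\langle z\rangle^{-1}\Gamma_j^{-1}R\|_{L^2\cap L^r}\lesssim\varsigma$. Since $p(\cdot)$ is Lipschitz,
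$$|p_j-p_j^\circ|+n_j+\|R-w\|_2\lesssim\varsigma.$$
By (4.8) and (5.7), $t^2|\dot{\mathfrak m}_j|\lesssim\varsigma^3+t^{1+\sigma}\varsigma$. Mass conservation gives $\|u\|_2^2=K\|Q\|_2^2$, and so $\|w\|_2^2=-2\sum_jm_j+O(t^\infty)$.

Fix a small $t$, and put
$$Y=\sup_{(0,t]}\|R\|_2,\qquad\epsilon=\sup_{(0,t]}\|\nabla R\|_2+t^{\sigma-1}.$$
Suppose $Y\ge\epsilon t$. Then $\varsigma(s)\lesssim(Y\epsilon s)^{1/2}$ for $s\le t$. Integrating $\dot{\mathfrak m}_j$ from $0$ and using the mass identity, we obtain
$$Y^2\lesssim Y\epsilon t+(Y\epsilon)^{3/2}t^{1/2}.$$
So in all cases $Y\lesssim\epsilon t=o(t)$, which gives (i).

### 7.2. Improved decay

Under (i), $\|w(t_k)\|_2=o(t_k)$ along a sequence $t_k\to0$. Apply Proposition 7 from $t_k$ and let $k\to\infty$. This gives $\|w\|_2\lesssim t^\sigma$, so Proposition 9 applies to $u$.

### 7.3. Comparison with the constructed solution

All bounds obtained so far remain true if $\sigma$ is lowered. So we may assume $\sigma=\frac32+\eta$ with $0<\eta\le\frac12$. Then $\gamma=1+2\eta$.

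Mark the quantities of the solution from Section 6 by a tilde, and write $\delta a=a-\tilde a$. By (6.1), Proposition 9 and (4.8),
$$\|\tilde w\|_2+t\|\nabla\tilde w\|_2\lesssim t^\sigma,\qquad|\tilde M|\lesssim t^{1+\sigma}.\tag{7.1}$$

Choose real $\Phi_j\in C_c^\infty$ equal to $1$ near $x_j$ and to $0$ near the other points. Define
$$\Theta=\sum_j\delta\theta_j\,\Phi_j,\qquad\hat w=e^{i\Theta}\tilde w,\qquad\hat U=e^{i\Theta}\tilde U,\qquad v=w-\hat w,$$
$$D=\sup_{0<t\le t_0}\Big(\frac{\|v\|_2}{t^\sigma}+\frac{|\delta\theta|}{t^\eta}+\frac{|\delta q|}{t^{1+\eta}}\Big).$$
By Proposition 9, $D<\infty$. We show that $D\lesssim t_0^{\eta/2}D$. Put
$$n_*=n+t^\sigma,\qquad\Upsilon=(n_*+n_*^{r-2})\|v\|_\bullet+Dt^{2\sigma}.$$
By (4.11), $[n_*]_r\lesssim t^\sigma$.

**Step 1: local differences.** Let
$$\hat\varepsilon_j=\varepsilon_j-\Omega_j^{-1}v=\Omega_j^{-1}\Big(\hat w+\sum_{k\ne j}U_k\Big).$$
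This is obtained from $\tilde\varepsilon_j$ by changing the parameters from $\tilde p$ to $p$, with $\tilde w$ fixed. The $p$-derivatives of $G_p^{-1}$ involve first-order operators with coefficients $O(\langle z\rangle^2)$. So (7.1) gives
$$\|\hat\varepsilon_j-\tilde\varepsilon_j\|_{\rm loc}\lesssim|\delta p|\,t^\sigma\lesssim Dt^{\sigma+\eta},\qquad|\delta m_j|+\|\delta\varepsilon_j\|_{\rm loc}\lesssim Dt^\sigma.\tag{7.2}$$

By Sobolev embedding, $\langle z\rangle^{-n_0}\hat\varepsilon_j$ and $\langle z\rangle^{-n_0}\tilde\varepsilon_j$ are $O(t^\sigma)$ in $L^2\cap L^{2r-2}$. We claim that
$$|\langle\delta g_2(Q,\varepsilon_j),\zeta\rangle|\lesssim\Upsilon\,\|\langle z\rangle^{rn_0}\zeta\|_{H^1},\qquad\Big|\int\delta g_3(\varepsilon_j)\Big|\lesssim n_*\Upsilon.\tag{7.3}$$
To see this, use $|\partial_\varepsilon g_2|\lesssim|\varepsilon|+|\varepsilon|^{r-2}$ and (5.6). In passing from $\varepsilon_j$ to $\hat\varepsilon_j$, apply Hölder's inequality in $L^3$ and $L^r$. This gives the first term of $\Upsilon$. In passing from $\hat\varepsilon_j$ to $\tilde\varepsilon_j$, put the difference in $L^2$ and the other factors in $L^4$ or $L^{2r-2}$. This gives the second term.

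Subtract the two systems (4.7). By (7.1)–(7.3), and because $t^{1+\sigma}|\delta q|\le Dt^{2\sigma}$,
$$|\delta M|\lesssim|\delta m|+\Upsilon.\tag{7.4}$$

**Step 2: the equation for $v$.** We claim that $\mathcal Dv=if'(U)v+h$, with
$$\|h\|_*\lesssim\Upsilon+|\delta M|+Dt^{1+\sigma+\eta}.\tag{7.5}$$
Since $e^{i\Theta}g(\tilde U,\tilde w)=g(\hat U,\hat w)$, the source $h$ is the sum of four terms.

- The term $i(f(U+w)-f(U+\hat w)-f'(U)v)$ is $O(\Upsilon)$ in $\|\cdot\|_*$, by (2.5).
- The term $i(g(U,\hat w)-g(\hat U,\hat w))$ is $O(t^\sigma\|U-\hat U\|_\bullet)$, by (2.5). By the choice of $\Theta$, $\|U-\hat U\|_\bullet\lesssim|\delta q|+O(t^\infty)|\delta\theta|\lesssim Dt^{1+\eta}$.
- The term $F-e^{i\Theta}\tilde F$ is $O(|\delta M|+t^{1+\sigma}|\delta p|)$.
- The commutator term $-[\mathcal D,e^{i\Theta}]\tilde w$ is $O(t^2|\delta\dot\theta|\,\|\tilde w\|_2+t^2|\delta\theta|\,\|\tilde w\|_{H^1})$. By (4.5), $t^2|\delta\dot\theta|\lesssim|\delta q|+|\delta M|$.

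With (7.1), these bounds prove (7.5).

Now (2.6), (7.2), (7.4), (7.5) and Hölder's inequality in time give
$$[\|v\|_\bullet]_r\lesssim Dt^\sigma+t^\sigma[\|v\|_\bullet]_r.$$
Absorbing the last term, we obtain
$$[\|v\|_\bullet]_r\lesssim Dt^\sigma,\qquad[\Upsilon]_{r'}\lesssim Dt^{2\sigma},\qquad[\delta M]_{r'}\lesssim Dt^\sigma.\tag{7.6}$$

**Step 3: the parameters.** Subtract the two identities (5.5). Using (5.2), (7.1)–(7.3) and $t^2|\partial_t\tilde{\mathfrak m}_j|\lesssim t^{2\sigma+1}$, we get
$$t^2|\delta\dot{\mathfrak m}_j|\lesssim Dt^{2\sigma+1}+n_*\Upsilon+t^{2\sigma}|\delta M|.$$
By (7.6), the average of the right side is $O(Dt^{2\sigma+1})$. Since $\delta\mathfrak m_j\to0$ as $t\to0$, (2.7) and (7.2) give $|\delta m_j|\lesssim Dt^{2\sigma}$. Then (7.4) gives
$$[\delta M]_{r'}\lesssim Dt^{2\sigma}=Dt^{3+2\eta}.\tag{7.7}$$

The scales $\lambda_j$ are the same for both solutions. Solve (4.5) for the derivatives, subtract, and integrate from $0$ three times in succession. This gives
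$$|\delta b|+|\delta\beta|\lesssim Dt^{2+2\eta},\qquad|\delta\ell|+|\delta y|\lesssim Dt^{1+2\eta},\qquad|\delta\theta|\lesssim Dt^{2\eta}.\tag{7.8}$$

**Step 4: conclusion.** By (7.5)–(7.7), $[\|h\|_*]_{r'}\lesssim Dt^{1+\sigma+\eta}$. So (5.4) and (7.6) give
$$[t^2\tfrac d{dt}\mathcal I(v)]_1\lesssim D^2t^{1+2\sigma+\eta}.$$
As $\mathcal I(v)\to0$ at $t=0$, it follows that $|\mathcal I(v)|\lesssim D^2t^{2\sigma+\eta}$.

Both $\varepsilon_j$ and $\tilde\varepsilon_j$ are orthogonal to $\mathcal O$. Hence, for $Z\in\mathcal O$,
$$\langle\Omega_j^{-1}v,Z\rangle=\langle\tilde\varepsilon_j-\hat\varepsilon_j,Z\rangle=O(Dt^{\sigma+\eta}).$$
By (5.3), $\|v\|_2\lesssim Dt^{\sigma+\eta/2}$.

Together with (7.8), this gives $D\lesssim t_0^{\eta/2}D$. Thus $D=0$ for small $t_0$, and $u=\tilde u$ near $t=0$. By local uniqueness, the two solutions agree on their common interval of existence. ∎
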